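\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\me{\mathsf{e}}
\def\mv{\mathsf{v}}
\def\mw{\mathsf{w}}
\def\mE{\mathsf{E}}
\def\mV{\mathsf{V}}
\def\mN{\mathsf{N}}
\def\real{\mathbb{R}}
\def\nat{\mathbb{N}}
\def\tor{\mathbb{T}}
\def\mcH{\mathcal{H}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The strong Feller property on almost every quantum graph]{On the strong Feller property and the vertex values of eigenfunctions on almost every quantum graph}
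\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation on a compact metric graph with independent white noises in some of the Kirchhoff conditions. The strong Feller property is known for trees with noise in all leaves but one. We prove that on every connected graph without loops, with arbitrary bounded nonnegative potentials, noise in any single vertex gives the strong Feller property at all positive times for almost every choice of the edge lengths. Equivalently, one scalar vertex control steers the heat equation to zero in arbitrarily short time. For zero potential we decide, for every graph and every set of noisy vertices, whether the property holds for all, for almost all, or for no edge lengths. The main step is a sharp lower bound for eigenfunctions. On any simple graph without vertices of degree two, and for almost all lengths, the normalized Laplace eigenfunctions satisfy $|f_k(\mv)|\geq c_\ve k^{-1-\ve}$ in every vertex. The exponent does not depend on the graph and is already optimal for stars. The same estimate shows that one damped vertex makes the energy of regular waves on such a network decay like $t^{-1+\ve}$.
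\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact connected metric graph with vertex set $\mV$ and nonempty edge set $\mE$. We use the terminology of \cite{BK}. The edge $\me$ is identified with an interval $[0,\ell_\me]$, and the vector $\ell=(\ell_\me)\in(0,\infty)^{\mE}$ is regarded as a parameter. ``Almost every'' always refers to Lebesgue measure. We write $\mE_\mv$ for the set of edges at $\mv$ and $d_\mv$ for their number, and call $\mv$ a leaf if $d_\mv=1$. A function on $G$ is a family $u=(u_\me)$, and $u_\me'(\mv)$ is its derivative at $\mv$ in the direction pointing into $\me$. Since vertices of degree two can be inserted anywhere, we may take $G$ to be simple.

Our subject is the problem
\begin{equation}\label{eq:spde}
\left\{\begin{aligned}
\dot u_\me(t,x)&=u_\me''(t,x)-p_\me(x)u_\me(t,x), && x\in(0,\ell_\me),\ t>0,\ \me\in\mE, &&(a)\\
u_\me(t,\mv)&=u_{\me'}(t,\mv), && t>0,\ \me,\me'\in\mE_\mv,\ \mv\in\mV, &&(b)\\
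\sqrt{q_\mv}\,\dot\beta_\mv(t)&=\textstyle\sum_{\me\in\mE_\mv}u_\me'(t,\mv), && t>0,\ \mv\in\mV, &&(c)\\
u_\me(0,x)&=u_{0,\me}(x), && x\in[0,\ell_\me],\ \me\in\mE. &&(d)
\end{aligned}\right.
\end{equation}
The $\beta_\mv$ are independent standard Brownian motions, and $q_\mv\geq0$. The vertices in $\mN=\{\mv:q_\mv>0\}$ are called \emph{noisy} and the others \emph{quiet}. We assume $\mN\neq\emptyset$. The potentials are stretched together with the edges:
\[
p_\me(x)=\tilde p_\me(x/\ell_\me),\qquad 0\leq \tilde p_\me\in L^\infty(0,1),
\]
where the profiles $\tilde p_\me$ are arbitrary but fixed.

A \emph{loop} is a cycle of $G$ all of whose vertices, with at most one exception, have degree two. It is a \emph{quiet loop} if all of its vertices, with at most one exception, are quiet and of degree two. Erasing the quiet vertices of degree two and merging the adjacent edges does not change \eqref{eq:spde}. It produces a multigraph $\Gamma$, the \emph{reduced graph}. The quiet loops of $G$ are exactly the edges of $\Gamma$ whose endpoints coincide.

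On an interval with boundary noise the transition semigroup is strong Feller, as shown by Da Prato and Zabczyk \cite{DPZ93}. Kov\'acs and Sikolya \cite{KS} introduced the network problem and proved well-posedness and the Feller property, also for semilinear equations. Their regularity theory rests on an upper bound for the vertex values of the eigenfunctions. Fkirine, Kov\'acs and Sikolya \cite{FKS} proved the strong Feller property for trees in which at most one leaf is quiet. They also showed that this condition is necessary for equilateral stars, and that loops are an obstruction. Trees with noise on the edges are treated in \cite{CDHW}.

The strong Feller property is equivalent to null controllability, and the results known to us on that side have a similar scope. D\'ager and Zuazua \cite{DZ} control stars and trees from one vertex under Diophantine-type conditions. For general networks they obtain spectral controllability in spaces whose weights are not explicit, and such weights also govern the decay of damped waves \cite{VZ}. Ammari, Duca, Joly and Le Balc'h \cite{ADJL} give a geometric sufficient condition for internal controls, together with examples showing that it is not necessary for the heat equation. What is missing for a general graph is a \emph{lower} bound for the vertex values. Berkolaiko and Liu \cite{BL}, extending Friedlander \cite{Fr}, proved that in the absence of loops these values are generically nonzero; see also \cite{Al}. This qualitative statement cannot suffice: we shall see that, apart from the trees of \cite{FKS}, the strong Feller property fails for a residual set of lengths when $p=0$.

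We prove that \emph{if $G$ has no quiet loop, then for almost every $\ell$ the transition semigroup of \eqref{eq:spde} is strong Feller at every positive time}. In particular, on a graph without loops any one noisy vertex is enough, however many cycles and leaves there are. We also prove that, if $p=0$ and the simple graph $G$ has no vertices of degree two, then for almost every $\ell$ and every $\ve>0$ the normalized eigenfunctions satisfy
\begin{equation}\label{eq:introbound}
|f_k(\mv)|\geq c\,k^{-1-\ve},\qquad k\geq1,\ \mv\in\mV .
\end{equation}
Thus no such network is worse, in the exponent, than a star with three edges.

We work on the torus of edge phases, as do Barra and Gaspard \cite{BG}. The points of this torus at which a solution vanishes in prescribed vertices were studied by Colin de Verdi\`ere and Truc \cite{CT}. We need the measure of the set where a solution almost vanishes. We bound it by a sum over the amplitudes of the solution on the edges, and the summand is a product with one factor for each vertex. Each amplitude occurs in exactly two factors. An operator version of Finner's inequality \cite{Fi} then reduces the whole graph to two estimates for a single vertex.

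Here is the plan of the paper. In Section \ref{sec:heat} we express the strong Feller property as an observability inequality and determine the time from which it holds (Proposition \ref{prop:time}). Section \ref{sec:vertex} contains the measure estimate (Theorem \ref{theo:volume}), the bound \eqref{eq:introbound} (Theorem \ref{theo:eigen}), its optimality (Example \ref{ex:sharp}), and the application to waves (Corollary \ref{cor:wave}). In Section \ref{sec:SF} we prove the strong Feller property (Theorem \ref{theo:SF}), classify all graphs for $p=0$ (Theorem \ref{theo:tri}), and deduce mixing in total variation (Corollary \ref{cor:TV}). The single-vertex estimates are proved in Appendix \ref{app}. The letters $c,C$ denote positive constants which may change from line to line.

\section{Heat equation on a network}\label{sec:heat}

\subsection{The transition semigroup}

Let $\mcH=L^2(G)$, with norm $\|\cdot\|$, and let $H^1(G)$ be the space of continuous functions on $G$ that are $H^1$ on each edge. Let $A\geq0$ be the self-adjoint operator associated with the form $\int_G(u'v'+puv)\,dx$ on $H^1(G)$, and put $S(t)=\e^{-tA}$. We denote the eigenvalues of $A$ by $\la_1\leq\la_2\leq\dots$ and corresponding orthonormal eigenfunctions by $f_k$. Dirichlet conditions in all vertices decouple the edges and define a subspace of finite codimension in $H^1(G)$. Hence, by the min-max principle,
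\begin{equation}\label{eq:weyl}
\sqrt{\la_k}=\pi k/|G|+O(1),\qquad |G|=\textstyle\sum_\me\ell_\me .
\end{equation}
Set
\[
Bu=\big(\sqrt{q_\mv}\,u(\mv)\big)_{\mv\in\mN},\qquad u\in H^1(G).
\]
The mild solution of \eqref{eq:spde} is a Markov process in $\mcH$, see \cite{KS} and \cite[Sections 3--4]{FKS}. Its law $P_t(u_0,\cdot)$ is Gaussian with mean $S(t)u_0$ and covariance $Q_t$, where
\[
\langle Q_tu,u\rangle=\int_0^t|BS(s)u|^2\,ds .
\]
We say that $P_T$ is \emph{strong Feller} if it maps bounded Borel functions to continuous functions.

\begin{proposition}\label{prop:obs}
For $T>0$ the following are equivalent.
\begin{enumerate}
\item $P_T$ is strong Feller.
\item Every $u_0\in\mcH$ can be steered to $0$ in time $T$ when the $\dot\beta_\mv$ in \eqref{eq:spde} are replaced by controls in $L^2(0,T)$.
\item There is a constant $C$ such that
\begin{equation}\label{eq:obs}
\|S(T)u\|^2\leq C\int_0^T|BS(t)u|^2\,dt,\qquad u\in\mcH .
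\end{equation}
\end{enumerate}
If they fail, then $P_T(u_0,\cdot)$ and $P_T(0,\cdot)$ are mutually singular for a residual set of $u_0$. For fixed $T$ and $C$, the set of $\ell$ for which \eqref{eq:obs} holds is closed in $(0,\infty)^\mE$.
\end{proposition}

\begin{proof}
Each of the three statements is equivalent to $\ran S(T)\subset\ran Q_T^{1/2}$. See \cite[Theorem 7.2.1]{DPZ96} and \cite[Section 3]{FKS}; the equivalence with \eqref{eq:obs} is Douglas' lemma. By the Cameron--Martin theorem the two laws are singular unless $u_0$ belongs, for some $n\in\nat$, to the closed symmetric convex set
\[
\{u_0:\ |\langle u_0,S(T)u\rangle|\leq n\langle Q_Tu,u\rangle^{1/2}\text{ for all }u\}.
\]
If one of these sets has an interior point, then \eqref{eq:obs} holds. This proves the second assertion.

Finally, transplant the problem to edges of unit length. The spaces no longer depend on $\ell$, while the scalar product and the form depend continuously on it. So $S(\cdot)u$ depends continuously on $\ell$ in $C([0,T],\mcH)\cap L^2(0,T;H^1(G))$, and both sides of \eqref{eq:obs} are continuous in $\ell$.
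\end{proof}

\subsection{The minimal time}

By a \emph{cluster decomposition} we mean a partition of the spectrum of $A$ into consecutive finite sets $\Sigma_1,\Sigma_2,\dots$, together with numbers $\mu_j\geq1$ and an integer $m$, with the following properties. Distinct clusters are at distance at least $1$. The spectral subspace $E_j$ of $\Sigma_j$ has dimension at most $m$. Finally, $|\la-\mu_j|\leq m$ for $\la\in\Sigma_j$.

By \eqref{eq:weyl} we have $\la_{k+m_0}-\la_k\to\infty$ for some $m_0$. So for any $g\geq1$ we obtain a cluster decomposition by cutting the spectrum at all gaps of length at least $g$. Note that $\mu_j\geq cj^2$. Define
\begin{equation}\label{eq:kappa}
\kappa_j=\min_{u\in E_j,\ \|u\|=1}\Big(\sum_{i=0}^{m-1}|B(A-\mu_j)^iu|^2\Big)^{1/2}.
\end{equation}
By Lagrange interpolation, $\kappa_j=0$ if and only if $E_j$ contains an eigenfunction vanishing on $\mN$. Put $T_*=\infty$ if this happens for some $j$, and otherwise
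\[
T_*=\limsup_{j\to\infty}\frac{\log(1/\kappa_j)}{\mu_j}.
\]
Since $\kappa_j\leq C\mu_j^{1/2}$, we have $T_*\in[0,\infty]$.

The next statement is a form of the moment method of Fattorini and Russell \cite{FR}, in the block version of \cite{BBM,BM}. We include the short proof. That a positive minimal time can occur for pointwise controls goes back to Dolecki \cite{Do}.

\begin{proposition}\label{prop:time}
$P_T$ is strong Feller if $T>T_*$, and it is not strong Feller if $T<T_*$.
\end{proposition}

\begin{proof}
Adding $1$ to $p$ and to the $\mu_j$ affects neither $T_*$ nor the validity of \eqref{eq:obs}. So we may assume $\la_k\geq ck^2$ for all $k$.

Suppose that \eqref{eq:obs} holds, and let $u$ attain the minimum in \eqref{eq:kappa}. By Newton's interpolation formula, $\e^{-t(A-\mu_j)}$ agrees on $E_j$ with a polynomial in $A-\mu_j$ of degree less than $m$, whose coefficients are bounded uniformly in $j$ and $t\leq T$. Hence $|BS(t)u|\leq C\kappa_j$, while $\|S(T)u\|\geq c\e^{-T\mu_j}$. This gives $T\geq T_*$.

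Now let $T>T_*$ and $0<\delta<T-T_*$. Choose $0\leq\chi\in C_c^\infty(0,\delta)$ with $\int\chi=1$ and $|\chi^{(n)}|\leq C^{n+1}(n!)^{3/2}$ for all $n$. Its Laplace transform satisfies $\hat\chi(\la)\geq\e^{-\delta\la}$ for $\la\geq0$. Let
\[
W_j(z)=\prod_{\la_k\notin\Sigma_j}\Big(1-\frac z{\la_k}\Big)=\sum_{n\geq0}w_{j,n}z^n .
\]
Comparison with the product expansion of $\sinh$ gives $|w_{j,n}|\leq C^n/(2n)!$. The functions $\varphi_{j,i}=\sum_nw_{j,n}\chi^{(n+i)}$ are therefore bounded uniformly in $j$ and $i<m$. Their Laplace transforms are $z^iW_j(z)\hat\chi(z)$.

Let $u$ be a finite combination of eigenfunctions, let $\Pi_j$ be the orthogonal projection onto $E_j$, and put $u_j=W_j(A)\hat\chi(A)\Pi_ju$. Then $\int_0^\delta\varphi_{j,i}(t)BS(t)u\,dt=BA^iu_j$, and so
\[
\kappa_j\|u_j\|\leq C\mu_j^m\,\|BS(\cdot)u\|_{L^2(0,T)} .
\]
Let $\la\in\Sigma_j$. The $O(\sqrt\la)$ factors of $W_j(\la)$ with $\la_k\leq2\la$ have modulus at least $1/(2\la)$ each. The product of the others is at least $\exp(-2\la\sum_{\la_k>2\la}\la_k^{-1})\geq\e^{-C\sqrt\la}$. Thus $|W_j(\la)|\geq\e^{-o(\mu_j)}$, and
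\[
\|S(T)\Pi_ju\|\leq\kappa_j^{-1}\e^{-(T-\delta)\mu_j+o(\mu_j)}\|BS(\cdot)u\|_{L^2(0,T)} .
\]
The coefficients on the right are summable in $j$, and \eqref{eq:obs} follows by density.
\end{proof}

\section{Vertex values of the eigenfunctions}\label{sec:vertex}

In this section $p=0$, and $\mV,\mE,\ell$ refer to the reduced graph $\Gamma$, which we assume to have no loops. The lengths of $\Gamma$ are the image of those of $G$ under a surjective linear map. Hence a statement that holds for almost all lengths of $\Gamma$ holds for almost all lengths of $G$.

\subsection{Approximate solutions}

Let
\[
\Lambda_d=\{(x,j)\in\real\times\real^d:\ j_1+\dots+j_d=0\},
\]
equipped with the measure $dx\,dj_1\cdots dj_{d-1}$, and let $\Lambda=\prod_{\mv}\Lambda_{d_\mv}$. An element $a\in\Lambda$ consists of numbers $x_\mv$ and $j_{\mv,\me}$, $\me\in\mE_\mv$. For $\theta\in\tor^\mE=(\real/2\pi\mathbb Z)^\mE$ we put
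\[
a_{\mv,\me}=x_\mv+\ii j_{\mv,\me},\qquad |a|=\max_{\mv,\me}|a_{\mv,\me}|,\qquad
\dft_\theta(a)=\max_{\me=\{\mv,\mw\}}\big|a_{\mv,\me}-\e^{\ii\theta_\me}\overline{a_{\mw,\me}}\big| ,
\]
and
\begin{equation}\label{eq:h}
h(\theta)=\min_{|a|=1}\ \max\Big\{\dft_\theta(a),\ \max_{\mv\in\mN}|x_\mv|\Big\}.
\end{equation}
The function $h$ is at most $2$, and it is $1$-Lipschitz for the maximum norm.

To explain the definition, let $u\in D(A)$ be real, $\omega>0$ and $g=Au-\omega^2u$. The numbers $x_\mv=u(\mv)$ and $j_{\mv,\me}=u_\me'(\mv)/\omega$ define an element $a\in\Lambda$. Along an edge $\me$ from $\mv$ to $\mw$, the function $\psi=u+\ii u'/\omega$ solves $\psi'=-\ii\omega\psi-\ii g/\omega$. It starts at $a_{\mv,\me}$ and ends at $\overline{a_{\mw,\me}}$. Hence $\dft_{\omega\ell}(a)\leq C\|g\|/\omega$ and $\|u\|\leq C(|a|+\|g\|/\omega)$. We obtain
\begin{equation}\label{eq:hautus}
h(\omega\ell)\,\|u\|\leq C\big(\omega^{-1}\|Au-\omega^2u\|+|Bu|\big),\qquad u\in D(A),\ \omega>0 .
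\end{equation}

The following theorem is the core of the paper.

\begin{theorem}\label{theo:volume}
If $\Gamma$ has no loops, then there are $\gamma>0$ and $C$ such that
\begin{equation}\label{eq:volume}
\big|\{\theta\in\tor^\mE:\ h(\theta)\leq\ve\}\big|\leq C\ve^{1+\gamma},\qquad \ve>0 .
\end{equation}
If in addition $\Gamma$ has no parallel edges, then this holds for every $\gamma\in(0,1)$.
\end{theorem}

We first state the two estimates for a single vertex of degree $d$. For $(x,j)\in\Lambda_d$ write $r_i=|x+\ii j_i|$. For $n\in\nat^d$, where $\nat=\{1,2,\dots\}$, let
\begin{equation}\label{eq:T}
\mathcal T(n)=(n_1\cdots n_d)^{-1/2}\,\vol\{(x,j)\in\Lambda_d:\ |r_i-n_i|\leq4\text{ for all }i\}.
\end{equation}
Let $R\geq2$, and let $M=(M_1,\dots,M_d)$ be a vector of powers of two in $[1,2R]$, with smallest entry $M_{\min}$ and largest entry $M_{\max}$. We denote by $\mathcal T_M$ the restriction of $\mathcal T$ to the block $M_i\leq n_i<2M_i$, $i=1,\dots,d$.

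A partition of $\{1,\dots,d\}$ into two possibly empty sets $I,J$ turns $\mathcal T_M$ into a matrix, indexed by $(n_i)_{i\in I}$ and $(n_i)_{i\in J}$. Its operator norm $\|\mathcal T_M\|_{I,J}$ is at most $\|\mathcal T_M\|_{\HS}=(\sum_n\mathcal T_M(n)^2)^{1/2}$.

\begin{proposition}\label{prop:vertex}
Let $d\neq2$ and $\eta>0$. The following hold with $C=C(d,\eta)$.
\begin{enumerate}
\item $\|\mathcal T_M\|_{\HS}^2\leq CR^\eta\min\{1,\ M_{\min}^2/M_{\max}\}$.
\item Suppose that $M_{\max}\geq300\,d\,M_{\min}$ and $\mathcal T_M\neq0$. Call $i$ \emph{dominant} if $M_i\geq M_{\max}/(24d)$. There are at least two dominant indices. If each of $I$ and $J$ contains one, then
\[
\|\mathcal T_M\|_{I,J}\leq CR^\eta\,M_{\min}/M_{\max}.
\]
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{theo:volume}]
We may assume that $R=1/\ve$ is large.

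\emph{Step 1. Reduction to one small edge.} Attach a new edge, ending in a new leaf, to each noisy vertex of degree at least two. The resulting graph $\Gamma^+$ has no loops and no vertices of degree two. It has parallel edges only if $\Gamma$ does. Fix a noisy vertex $\mv_0$. Let $\me_0$ be the new edge at $\mv_0$, or its only edge if $\mv_0$ is a leaf.

Suppose that $h(\theta)\leq\ve$. Multiply a minimizer in \eqref{eq:h} by $R$, and extend it to $\Gamma^+$ by setting all new coordinates equal to zero. Whatever the phases of the new edges are, we obtain a vector $a^0$ with
\begin{equation}\label{eq:a0}
|a^0|=R,\qquad\dft_\theta(a^0)\leq1,\qquad|a^0_{\mv_0,\me_0}|\leq1 .
\end{equation}
From now on we work on $\Gamma^+$. It suffices to bound the measure of the set $\Theta$ of all $\theta$ for which such an $a^0$ exists.

\emph{Step 2. Double counting.} Consider
\[
\mathcal I=\big\{(\theta,a):\ R/2-1\leq|a|\leq R+1,\ \ \dft_\theta(a)\leq3,\ \ |a_{\mv_0,\me_0}|\leq2\big\}.
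\]
If $\theta\in\Theta$, then $(\theta,ta^0+b)\in\mathcal I$ for all $t\in[\frac12,1]$ and $|b|\leq1$. These vectors fill a tube of volume at least $cR$. Hence $|\Theta|\leq CR^{-1}|\mathcal I|$.

Now fix $a$. For each edge $\me=\{\mv,\mw\}$ choose one endpoint $\mv$ and put $n_\me=\lfloor|a_{\mv,\me}|\rfloor+1$. The set of $\theta_\me$ with $|a_{\mv,\me}-\e^{\ii\theta_\me}\overline{a_{\mw,\me}}|\leq3$ has measure at most $C/n_\me$. It is empty unless both $|a_{\mv,\me}|$ and $|a_{\mw,\me}|$ are within $4$ of $n_\me$. We distribute the factor $1/n_\me$ equally between the two endpoints and integrate over $\Lambda=\prod\Lambda_{d_\mv}$. This gives
\[
|\mathcal I|\leq C\sum_n\prod_{\mv}\mathcal T\big((n_\me)_{\me\in\mE_\mv}\big),
\]
where the sum runs over all $n$ with $n_{\me_0}\leq6$ and $R/4\leq\max_\me n_\me\leq2R$.

Split the sum into dyadic blocks $M_\me\leq n_\me<2M_\me$. Let $Z_M$ be the sum over a whole block, and let $\mathcal T_\mv$ be the factor of $\mv$ restricted to that block. There are at most $(C\log R)^{|\mE|}$ blocks, so
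\begin{equation}\label{eq:blocks}
|\Theta|\leq CR^{-1}(\log R)^{|\mE|}\max_MZ_M ,
\end{equation}
where the maximum is over blocks with $M_{\me_0}\leq6$ and $R/8\leq\max_\me M_\me\leq2R$. Fix such a block with $Z_M\neq0$.

\emph{Step 3. Decoupling the vertices.} Choose any linear order of the vertices. Let $I_\mv$ and $J_\mv$ be the sets of edges joining $\mv$ to earlier and to later vertices, respectively. They partition $\mE_\mv$, since there are no loops. We claim that
\begin{equation}\label{eq:decouple}
Z_M\leq\prod_\mv\|\mathcal T_\mv\|_{I_\mv,J_\mv}.
\end{equation}
Let $X_k$ be the $\ell^2$-space of functions of those $n_\me$ for which $\me$ joins one of the first $k$ vertices to a later one. Thus $X_0=X_{|\mV|}=\real$. If $\mv$ is the $k$th vertex, then multiplication by $\mathcal T_\mv$, followed by summation over $(n_\me)_{\me\in I_\mv}$, maps $X_{k-1}$ to $X_k$. This map is the tensor product of the matrix $\mathcal T_\mv$ with an identity, so its norm is $\|\mathcal T_\mv\|_{I_\mv,J_\mv}$. The composition of all these maps is multiplication by $Z_M$, and \eqref{eq:decouple} follows.

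By connectedness there are edges $\me_0,\me_1,\dots,\me_k$ and distinct vertices $\mv_1,\dots,\mv_k$ such that $\mv_i$ lies on $\me_{i-1}$ and $\me_i$, and $M_{\me_k}\geq R/8$. Here $1\leq k<|\mE|$. We write $M_{\min}(\mv)$ and $M_{\max}(\mv)$ for the extreme values of $M_\me$ over $\me\in\mE_\mv$.

\emph{Step 4. The general case.} Let $\gamma_0=2^{-|\mE|}$. If $M_{\me_i}\leq M_{\me_{i-1}}^2R^{\gamma_0}$ for all $i$, then $M_{\me_k}\leq CR^{\gamma_0(2^k-1)}\leq CR^{1/2}$, which is false for large $R$. Hence $M_{\min}(\mv_i)^2/M_{\max}(\mv_i)\leq R^{-\gamma_0}$ for some $i$. By \eqref{eq:decouple} and Proposition \ref{prop:vertex}(1),
\[
Z_M\leq CR^{-\gamma_0/2+|\mV|\eta}.
\]
For small $\eta$, \eqref{eq:blocks} gives \eqref{eq:volume} with $\gamma=\gamma_0/4$.

\emph{Step 5. No parallel edges.} Let $K=300\max_\mv d_\mv$, and define
\[
Y_0=M_{\me_0},\qquad Y_i=\max\{Y_{i-1},M_{\max}(\mv_i)\}.
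\]
Then $M_{\min}(\mv_i)\leq M_{\me_{i-1}}\leq Y_{i-1}$. Call $\mv_i$ \emph{special} if $Y_i\geq KY_{i-1}$. In that case $M_{\max}(\mv_i)=Y_i$, and Proposition \ref{prop:vertex}(2) applies at $\mv_i$. Moreover,
\begin{equation}\label{eq:telescope}
\prod_{\mv_i\text{ special}}\frac{M_{\min}(\mv_i)}{M_{\max}(\mv_i)}\leq\prod_{\mv_i\text{ special}}\frac{Y_{i-1}}{Y_i}\leq K^k\,\frac{Y_0}{Y_k}\leq\frac CR .
\end{equation}

At each special $\mv_i$ choose two dominant edges. Their other endpoints $\mw_i,\mw_i'$ are distinct, because there are no parallel edges. Both edges satisfy $M_\me>Y_{i-1}$, whereas all edges at $\mv_1,\dots,\mv_{i-1}$ satisfy $M_\me\leq Y_{i-1}$. So $\mw_i,\mw_i'\notin\{\mv_1,\dots,\mv_i\}$.

Order the non-special vertices arbitrarily. Then insert the special vertices $\mv_i$ in decreasing order of $i$, placing $\mv_i$ between $\mw_i$ and $\mw_i'$. This is possible because $\mw_i$ and $\mw_i'$ have already been placed. In the resulting order, both $I_\mv$ and $J_\mv$ contain a dominant edge for every special $\mv$.

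In \eqref{eq:decouple} we now use Proposition \ref{prop:vertex}(2) at the special vertices and Proposition \ref{prop:vertex}(1) at the others. By \eqref{eq:telescope}, $Z_M\leq CR^{-1+|\mV|\eta}$. Since $\eta>0$ is arbitrary, \eqref{eq:blocks} gives \eqref{eq:volume} for every $\gamma<1$.
\end{proof}

\subsection{Almost every graph}

\begin{proposition}\label{prop:ae}
Let $\gamma$ be as in \eqref{eq:volume} and let $\alpha>1/\gamma$. For almost every $\ell$ there is $c>0$ such that
\begin{equation}\label{eq:good}
h(\omega\ell)>0\quad\text{for }\omega>0,\qquad h(\omega\ell)\geq c\,\omega^{-\alpha}\quad\text{for }\omega\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $K\geq1$, and restrict attention to $\ell\in[K^{-1},K]^\mE$ and $\Omega\geq K^{-1}$. Constants may depend on $K$. By periodicity and \eqref{eq:volume}, for each $\omega\geq K^{-1}$ the set of $\ell$ with $h(\omega\ell)\leq2\ve$ has measure at most $C\ve^{1+\gamma}$. The function $\omega\mapsto h(\omega\ell)$ is $K$-Lipschitz. Using a grid of mesh $\ve/K$ in $[\Omega,2\Omega]$, we get
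\[
\Big|\Big\{\ell:\ \min_{\Omega\leq\omega\leq2\Omega}h(\omega\ell)\leq\ve\Big\}\Big|\leq C\,\Omega\,\ve^{\gamma},\qquad 0<\ve\leq1 .
\]
Letting $\ve\to0$ gives the first assertion for almost every $\ell$. For $\Omega=2^n$ and $\ve=\Omega^{-\alpha}$ the right-hand side is summable in $n$. The Borel--Cantelli lemma gives the second assertion for large $\omega$, and the remaining compact range is covered by the first.
\end{proof}

\begin{theorem}\label{theo:eigen}
Let $G$ be a connected simple graph without vertices of degree two, and let $p=0$. For almost every $\ell$ and every $\ve>0$ there is $c>0$ such that
\[
|f_k(\mv)|\geq c\,k^{-1-\ve}\qquad\text{for all }k\geq1\text{ and all }\mv\in\mV .
\]
For an arbitrary graph without loops the same holds with $1+\ve$ replaced by a finite exponent that depends only on the combinatorial graph.
\end{theorem}

\begin{proof}
Take $\mN=\{\mv\}$. The eigenfunction $f_1$ is a nonzero constant. For $k\geq2$, \eqref{eq:hautus} gives $|f_k(\mv)|\geq c\,h(\sqrt{\la_k}\,\ell)$. Now apply \eqref{eq:weyl}, Theorem \ref{theo:volume} and Proposition \ref{prop:ae}. In the first case $\Gamma=G$, and we use a sequence of exponents $\alpha\downarrow1$.
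\end{proof}

\begin{example}\label{ex:sharp}
The exponent $1$ cannot be lowered. Suppose that $\mv$ is joined to two leaves by edges of lengths $\ell_1,\ell_2$, with $\ell_1/\ell_2$ irrational. The centre of a star with three edges is the simplest case.

By inhomogeneous Diophantine approximation \cite[Theorem 440]{HW}, there are arbitrarily large $\omega'\neq\omega''$ with
\[
\cos\omega'\ell_1=\cos\omega''\ell_2=0,\qquad|\omega'-\omega''|\leq C/\omega' .
\]
Their squares are eigenvalues of the problem with a Dirichlet condition in $\mv$. By interlacing \cite[Theorem 3.1.8]{BK}, some $\omega=\sqrt{\la_k}$ lies between $\omega'$ and $\omega''$. On the first edge $f_k(x)=b\cos\omega(\ell_1-x)$, and $|b|\leq C$ by normalization. Hence $|f_k(\mv)|\leq C|\cos\omega\ell_1|\leq C/k$ for infinitely many $k$.
\end{example}

The estimate \eqref{eq:good} also applies to the wave equation with damping in the vertices of $\mN$:
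\begin{equation}\label{eq:wave}
\ddot y_\me=y_\me'',\qquad y(t,\cdot)\text{ continuous on }G,\qquad\sum_{\me\in\mE_\mv}y_\me'(t,\mv)=q_\mv\,\dot y(t,\mv).
\end{equation}
Its generator $\mathcal A(y,z)=(z,y'')$ acts on the energy space $(H^1(G)/\mathbb C)\times\mcH$. It is m-dissipative and has compact resolvent.

\begin{corollary}\label{cor:wave}
Suppose that $\Gamma$ has neither loops nor parallel edges. For almost every $\ell$ and every $\ve>0$, the solutions of \eqref{eq:wave} with initial data $Y_0\in D(\mathcal A)$ satisfy
\[
\int_G\big(|\dot y(t)|^2+|y'(t)|^2\big)\,dx\leq C\,t^{-1+\ve}\,\|\mathcal AY_0\|^2,\qquad t\geq1 .
\]
If parallel edges are allowed, the decay is still polynomial.
\end{corollary}

\begin{proof}
Let $\omega>0$, $Y=(y,z)\in D(\mathcal A)$ and $(\ii\omega-\mathcal A)Y=g=(g_1,g_2)$. Taking the real part of the scalar product with $Y$ gives $|Bz|^2\leq\|g\|\|Y\|$. With $\zeta=\ii y'$ we have
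\[
z'=\omega\zeta-g_1',\qquad\zeta'=-\omega z-\ii g_2 .
\]
The vertex values of $(\operatorname{Re}z,\operatorname{Re}\zeta)$ define an element of $\Lambda$ after a correction of size $O(|Bz|)$. The same is true of the imaginary parts. The argument leading to \eqref{eq:hautus} gives $h(\omega\ell)\|Y\|\leq C(\|g\|+|Bz|)$, and therefore
\[
\|Y\|\leq C\,h(\omega\ell)^{-2}\|g\| .
\]
Negative $\omega$ are treated by complex conjugation. If $\mathcal AY=0$, then $z$ is constant and $Bz=0$, so $z=0$, and then $y'=0$.

By \eqref{eq:good} we conclude that $\ii\real\subset\rho(\mathcal A)$ and $\|(\ii\omega-\mathcal A)^{-1}\|=O(|\omega|^{2\alpha})$. For a bounded semigroup on a Hilbert space, these two properties imply $\|\e^{t\mathcal A}\mathcal A^{-1}\|=O(t^{-1/(2\alpha)})$, by \cite[Theorem 2.4]{BT}. Without parallel edges any $\alpha>1$ is admissible.
\end{proof}

\section{Stochastic perturbation of the Kirchhoff conditions}\label{sec:SF}

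We return to the graph $G$ and to general potentials. A potential changes the phases on the edges by $O(1/\omega)$, which is more than \eqref{eq:good} can absorb. We therefore pass from $p=0$ to general $p$ by analytic continuation in the strength of the potential.

\begin{theorem}\label{theo:SF}
Suppose that $G$ has no quiet loop, and let the profiles $\tilde p_\me$ be arbitrary. Then, for almost every $\ell$, $P_T$ is strong Feller for every $T>0$. Equivalently, the heat equation is null controllable in every positive time by Kirchhoff controls in the vertices of $\mN$. If $G$ has no loop, then $\mN$ may consist of any single vertex.
\end{theorem}

\begin{proof}
Fix lengths $\ell^0$ for which \eqref{eq:good} holds. Let $A_0$ be the operator with these lengths and zero potential. Let $p$ be the potential belonging to $\ell^0$, and put $A_\tau=A_0+\tau p$.

\emph{Step 1. For every cluster decomposition of $A_0$ we have $\kappa_j\geq c\mu_j^{-C}$.} By \eqref{eq:hautus} and \eqref{eq:good}, no nonconstant eigenfunction vanishes on $\mN$, and neither does the constant one. So $\kappa_j>0$ for all $j$, and we may assume that $j$ is large.

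Let $\nu_1,\dots,\nu_n$ be the elements of $\Sigma_j$, and let $u\in E_j$. Put $u^{(0)}=u$ and $u^{(i)}=(A_0-\nu_i)u^{(i-1)}$, so that $u^{(n)}=0$. By \eqref{eq:hautus} with $\omega^2=\nu_i$,
\[
\|u^{(i-1)}\|\leq C\mu_j^{\alpha/2}\big(\|u^{(i)}\|+|Bu^{(i-1)}|\big),\qquad i=1,\dots,n .
\]
Each $u^{(i-1)}$ is obtained from $u$ by applying a polynomial in $A_0-\mu_j$ of degree less than $m$ with bounded coefficients. Iteration gives $\kappa_j\geq c\mu_j^{-m\alpha/2}$.

\emph{Step 2. For almost every $\tau>0$ the operator $A_\tau$ has $T_*=0$.} Fix $\tau_0>0$ and put $b=1+2\tau_0\|p\|_\infty$. Cut the spectrum of $A_0$ at all gaps of length at least $4b$. This gives clusters $\Sigma_j$, and we put $\mu_j=1+\min\Sigma_j$ and $n_j=\dim E_j$. Let $\mathcal C_j$ be the positively oriented boundary of the rectangle
\[
[\min\Sigma_j-2b,\ \max\Sigma_j+2b]+\ii[-2b,2b].
\]
For $z\in\mathcal C_j$ and complex $|\tau|\leq2\tau_0$, a Neumann series gives $\|(z-A_\tau)^{-1}\|\leq1$. For real $\tau$ in this range, the eigenvalues of $A_\tau$ inside $\mathcal C_j$ have total multiplicity $n_j$ and lie within $b$ of $\Sigma_j$. They form a cluster decomposition of $A_\tau$, with the same $\mu_j$ and with an $m$ that does not depend on $\tau$. We denote its spectral subspaces by $E_j(\tau)$ and the numbers \eqref{eq:kappa} by $\kappa_j(\tau)$.

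By the spectral theorem for $A_0$ and the resolvent identity, $(z-A_\tau)^{-1}$ maps $H^1(G)^*$ to $H^1(G)$ with norm at most $C\mu_j$ for $z\in\mathcal C_j$. Hence the block matrix
\[
\mathcal M_j(\tau)=\Big(\frac1{2\pi\ii}\oint_{\mathcal C_j}(z-\mu_j)^{i+i'}B(z-A_\tau)^{-1}B^*\,dz\Big)_{0\leq i,i'<m}
\]
is holomorphic in $|\tau|<2\tau_0$ and has norm at most $C\mu_j$. Let $D_j(\tau)$ be the sum of its principal minors of order $n_j$. Then $D_j$ is holomorphic and $|D_j|\leq C\mu_j^m$.

For real $\tau$ we have $\mathcal M_j=\mathcal K_j\mathcal K_j^*$, where $\mathcal K_ju=(B(A_\tau-\mu_j)^iu)_{i<m}$ for $u\in E_j(\tau)$. So $D_j=\det\mathcal K_j^*\mathcal K_j$, and
\begin{equation}\label{eq:Dkappa}
\kappa_j(\tau)^{2n_j}\leq D_j(\tau)\leq C\mu_j^m\,\kappa_j(\tau)^2 .
\end{equation}
In particular $D_j(0)\geq c\mu_j^{-C}$, by Step 1.

We use the following standard fact. If $D$ is holomorphic in $|\tau|<2\tau_0$, and $|D|\leq K$ and $|D(0)|\geq1/K$ for some $K\geq2$, then
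\[
\int_0^{\tau_0}\big|\log|D(\tau)|\big|\,d\tau\leq C(\tau_0)\log K .
\]
Indeed, by Jensen's formula $D$ has at most $C\log K$ zeros in $|\tau|<3\tau_0/2$. Each of the corresponding Blaschke factors of this disc contributes a bounded amount to the integral. The zero-free quotient is estimated by Harnack's inequality.

Since $\mu_j\geq cj^2$, we obtain
\[
\int_0^{\tau_0}\sum_j\frac{|\log D_j(\tau)|}{\mu_j}\,d\tau\leq C\sum_j\frac{\log(2\mu_j)}{\mu_j}<\infty .
\]
So for almost every $\tau\in(0,\tau_0)$ all $D_j(\tau)$ are positive and $\log D_j(\tau)=o(\mu_j)$. By \eqref{eq:Dkappa}, $T_*=0$ for such $\tau$.

\emph{Step 3. Conclusion.} Under the dilation by $s>0$, the operator with lengths $s\ell^0$ corresponds to $s^{-2}A_{s^2}$. By Step 2 and Proposition \ref{prop:time}, for almost every $s$ the inequality \eqref{eq:obs} holds at all times for the lengths $s\ell^0$. By Proposition \ref{prop:ae} this applies to almost every $\ell^0$. The set of lengths for which \eqref{eq:obs} fails at some time is a Borel set, by Proposition \ref{prop:obs}. By Fubini's theorem it is a null set.
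\end{proof}

For the Laplacian we can now describe all graphs. In the next theorem, the conclusions in (1) and (2) are due to \cite{FKS}. Part (3) shows that the sufficient condition found there is also necessary if the property is to hold for all lengths.

\begin{theorem}\label{theo:tri}
Let $p=0$. Exactly one of the following cases occurs.
\begin{enumerate}
\item $G$ is a tree with at most one quiet leaf. Then $P_T$ is strong Feller for all $\ell$ and all $T>0$.
\item $G$ has a quiet loop. Then $P_T$ is not strong Feller for any $\ell$ and any $T>0$.
\item Neither of the above holds. Then, for almost every $\ell$, $P_T$ is strong Feller for all $T>0$. For a residual set of $\ell$, it is not strong Feller for any $T>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Root the tree at the quiet leaf, or at any leaf if none is quiet. Let $\dft_\theta(a)=0$ and $x_\mv=0$ on $\mN$. Then $a$ vanishes on the edge of every leaf other than the root. If $a$ vanishes on all edges at a vertex except the one leading to the root, then it vanishes on that edge too. So $a=0$. Hence $h>0$ on the compact torus, and \eqref{eq:good} holds with $\alpha=0$. Step 1 above gives $T_*=0$.

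(2) On a quiet loop of length $L$, take $\sin(2\pi x/L)$ with $x$ measured from the exceptional vertex, and extend it by zero. This is an eigenfunction vanishing on $\mN$.

(3) The first assertion is Theorem \ref{theo:SF}. For the second, note that $G$ contains a cycle or a path joining two quiet leaves. Such a path has at least two edges, because $\mN\neq\emptyset$. Let $x$ be arc length along the cycle or path, measured from a vertex of the cycle or from an end of the path.

For a cycle, suppose that $\omega\ell_\me\in2\pi\mathbb Z$ on its edges, and take $\sin\omega x$. For a path, suppose that $\omega\ell_\me\in\frac\pi2+2\pi\mathbb Z$ on its two end edges and $\omega\ell_\me\in2\pi\mathbb Z$ on the others, and take $\cos\omega x$. In both cases the extension by zero is an eigenfunction vanishing on $\mN$. As $\omega$ ranges over $(0,\infty)$, such lengths form a dense set.

So, for each $n\in\nat$, the closed set of lengths satisfying \eqref{eq:obs} with $T=C=n$ is nowhere dense. If \eqref{eq:obs} holds for some $T$ and $C$, then it holds with $T=C=n$ for large $n$. This proves the claim.
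\end{proof}

\begin{corollary}\label{cor:TV}
Let $p\not\equiv0$, so that $\la_1>0$ and the centred Gaussian measure $\mu$ with covariance $Q_\infty$ is invariant. Then $P_t(u_0,\cdot)$ converges to $\mu$ in total variation for every $u_0\in\mcH$ if and only if $T_*<\infty$. In that case
\[
\|P_t(u_0,\cdot)-\mu\|_{\mathrm{TV}}\leq C(1+\|u_0\|)\,\e^{-\la_1t},\qquad t\geq0 .
\]
If $G$ has no quiet loop, this holds for almost every $\ell$.
\end{corollary}

\begin{proof}
Let $T>T_*$ and $t\geq T$. By \eqref{eq:obs}, for all $w,u\in\mcH$,
\[
|\langle S(t)w,u\rangle|\leq\|S(t-T)w\|\,\|S(T)u\|\leq C\e^{-\la_1t}\|w\|\,\langle Q_tu,u\rangle^{1/2}.
\]
So $S(t)w$ has Cameron--Martin norm at most $C\e^{-\la_1t}\|w\|$ with respect to $Q_t$. Hence
\[
\|P_t(u_0,\cdot)-P_t(y,\cdot)\|_{\mathrm{TV}}\leq C\e^{-\la_1t}\|u_0-y\|,
\]
and we integrate in $y$ against $\mu$. For $t<T$ the bound is trivial.

If $T_*=\infty$, then by Proposition \ref{prop:obs} and Baire's theorem there is $u_0$ such that $P_n(u_0,\cdot)$ and $P_n(0,\cdot)$ are singular for all $n\in\nat$. They cannot both converge to $\mu$ in total variation.
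\end{proof}

\begin{remark}
The right-hand side of \eqref{eq:obs} is monotone in the covariance of the noise. So Theorem \ref{theo:SF} also holds for correlated noises whose covariance matrix dominates $\operatorname{diag}(q_\mv)$.

Two questions are not settled here. We do not know the optimal exponent in Theorem \ref{theo:eigen} when the reduced graph has parallel edges. And we treat only the linear equation. For the semilinear problem of \cite{KS} the linearization has a time-dependent potential, to which the spectral arguments above do not apply.
\end{remark}

\appendix

\section{Estimates at a single vertex}\label{app}

We prove Proposition \ref{prop:vertex}. If $n$ lies in the block of $M$ and $|r_i-n_i|\leq4$ for all $i$, then
\begin{equation}\label{eq:rM}
r_i\leq6M_i\quad\text{for all }i,\qquad|x|\leq6M_{\min}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:vertex}(1)]
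\emph{Step 1. A Gaussian integral.} A point of $\Lambda_d$ is counted in \eqref{eq:T} for at most $9^d$ values of $n$. Squaring and summing gives
\[
\|\mathcal T_M\|^2_{\HS}\leq\frac{C}{M_1\cdots M_d}\,\vol\big\{\text{pairs in }\Lambda_d^2:\ r_i,r_i'\leq6M_i,\ \ |r_i^2-r_i'^2|\leq96M_i\big\}.
\]
We bound the indicator of $\{r_i,r_i'\leq6M_i\}$ by $C\exp(-(r_i^2+r_i'^2)/M_i^2)$. We bound the indicator of $\{|y|\leq96M_i\}$ by the nonnegative Fej\'er kernel
\[
CM_i\int_\real(1-100M_i|\xi|)_+\,\e^{-\ii\xi y}\,d\xi .
\]
With $\zeta_i=M_i^{-2}+\ii\xi_i$ we obtain
\[
\|\mathcal T_M\|^2_{\HS}\leq C\int_{|\xi_i|\leq1/M_i}\Big|\int_{\Lambda_d}\e^{-\sum_i\zeta_ir_i^2}\Big|^2d\xi .
\]
Let $\sigma_k$ denote the $k$th elementary symmetric polynomial in $d$ variables. In the exponent, the coefficient of $x^2$ is $\sigma_1(\zeta)$. The quadratic form $\sum\zeta_ij_i^2$, written in the variables $j_1,\dots,j_{d-1}$, has determinant $\sigma_{d-1}(\zeta)$. Therefore
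\begin{equation}\label{eq:HSint}
\|\mathcal T_M\|^2_{\HS}\leq C\int_{|\xi_i|\leq1/M_i}\frac{d\xi}{|\sigma_1(\zeta)\,\sigma_{d-1}(\zeta)|}.
\end{equation}
For $d=1$ this is $O(\log R)$, which proves the assertion. From now on $d\geq3$.

Let $b=(M_i^{-2})_i$ and $k\in\{1,d-1\}$. The polynomial $t\mapsto\sigma_k(\xi+tb)$ has only real roots $\rho_l$. Indeed, for non-real $t$ all $\xi_i+tb_i$ lie in the same open half-plane, so neither their sum nor the sum of their reciprocals vanishes. Hence
\[
|\sigma_k(\zeta)|=\sigma_k(b)\prod_l|\ii+\rho_l|\geq\max\{\sigma_k(b),\,|\sigma_k(\xi)|\}.
\]
Since $\sigma_k(b)\geq cR^{-2k}$, for every $s\in(0,1)$ we get
\begin{equation}\label{eq:interp}
|\sigma_k(\zeta)|^{-1}\leq CR^{2k(1-s)}\,|\sigma_k(\xi)|^{-s}.
\end{equation}

\emph{Step 2. The bound $CR^\eta$.} By \eqref{eq:HSint} and \eqref{eq:interp} it suffices to prove that, for every $s\in(0,1)$,
\begin{equation}\label{eq:lct}
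\int_{[-1,1]^d}\Big(\prod_i|\xi_i|\Big)^{-s}|y|^{-s}|z|^{-s}\,d\xi<\infty,\qquad\text{where }y=\sum_i\xi_i,\quad z=\sum_i\frac1{\xi_i}.
\end{equation}
By symmetry we may assume $|\xi_1|>\dots>|\xi_d|$. For fixed $\xi_2,\dots,\xi_{d-1}$ the map $(\xi_1,\xi_d)\mapsto(y,z)$ is injective, since it determines the sum and the product of $\xi_1$ and $\xi_d$. The modulus of its Jacobian is $\xi_d^{-2}-\xi_1^{-2}$. Put $\varrho=1-|\xi_d|/|\xi_1|$.

First let $\varrho\geq1/10$, and consider a dyadic piece $X_i\leq|\xi_i|<2X_i$. There the Jacobian is at least $cX_d^{-2}$, and $|y|\leq CX_1$, $|z|\leq C/X_d$. The piece contributes at most
\[
C\prod_iX_i^{-s}\cdot\prod_{1<i<d}X_i\cdot X_d^2\,X_1^{1-s}X_d^{s-1}=C\Big(\frac{X_d}{X_1}\Big)^s\prod_iX_i^{1-s}.
\]
This is summable over dyadic $X_d\leq\dots\leq X_1\leq1$.

Now let $\varrho<1/10$. The integrand is homogeneous of degree $-sd>-d$, so it is enough to consider $\frac12\leq|\xi_1|\leq1$. If $d=3$, then $|y|$ and $|z|$ are bounded below, and the integrand is bounded. If $d\geq4$, consider the part where $t\leq\varrho<2t$, with $t$ dyadic. All $|\xi_i|$ agree up to $O(t)$ there. So $(\xi_2,\dots,\xi_{d-1})$ ranges over a set of measure $O(t^{d-3})$. For fixed values of these variables, each of $y$ and $z$ ranges over a set of measure $O(t)$, and the Jacobian is at least $ct$. This part contributes at most
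\[
Ct^{d-3}\,t^{-1}\,t^{2(1-s)}\leq Ct^{2(1-s)},
\]
which is summable. This proves \eqref{eq:lct}.

\emph{Step 3. The bound $CR^\eta M_{\min}^2/M_{\max}$.} In \eqref{eq:HSint} use $|\sigma_1(\zeta)|\geq M_{\min}^{-2}$, and use \eqref{eq:interp} for $k=d-1$. It remains to integrate $(\prod|\xi_i|)^{-s}|z|^{-s}$. On a dyadic piece $X_i\leq|\xi_i|<2X_i$, replace a variable of smallest scale $X_{\min}$ by $z$. The Jacobian is at least $cX_{\min}^{-2}$, and $|z|\leq C/X_{\min}$. So the piece contributes at most $CX_{\min}^s\prod_iX_i^{1-s}$. On the domain of integration $X_{\min}\leq1/M_{\max}$. The sum over all pieces is therefore at most $CM_{\max}^{-s}\leq CR^{1-s}/M_{\max}$. Taking $s$ close to $1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}(2)]
Since $\mathcal T_M\neq0$, some point $(x,j)$ is counted in \eqref{eq:T} for some $n$ in the block. If $M_i=M_{\max}$, then $r_i\geq M_{\max}/2$, and $|j_i|\geq M_{\max}/4$ by \eqref{eq:rM}. Since $\sum_l j_l=0$, another index $l$ satisfies $6M_l\geq|j_l|\geq M_{\max}/(4d)$. So there are at least two dominant indices.

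Fix $x$ with $|x|\leq6M_{\min}$. For $n\in\nat$ let
\[
U(n)=\big\{j\in\real:\ \big||x+\ii j|-n\big|\leq4\big\},\qquad y_n=(n+4)^2-x^2 .
\]
On $U(n)$ we have $y_n-25n\leq j^2\leq y_n$. So $U(n)$ is empty if $y_n<0$, and otherwise $|U(n)|\leq Cn/\sqrt{y_n+n}$. For $M_i\leq n<2M_i$ we have $y_{n+1}-y_n\geq2M_i$. Hence the $k$th nonempty set in this range satisfies $|U(n)|^2\leq CM_i/k$, and
\begin{equation}\label{eq:windows}
\sum_{M_i\leq n<2M_i}\frac{|U(n)|^2}{n}\leq C\log R .
\end{equation}
If $i$ is dominant, then $|x|\leq M_i/2$, and so $|U(n)|\leq C$ in this range.

Let $F$ and $F'$ be functions of $n_I=(n_i)_{i\in I}$ and of $n_J$, respectively, supported in the block and of $\ell^2$-norm one. Define a function on $\real$ by
\[
\Phi_x=\sum_{n_I}F(n_I)\ \mathop{\ast}_{i\in I}\ \big(n_i^{-1/2}\mathbf 1_{U(n_i)}\big),
\]
where $\ast$ denotes convolution. Define $\Phi_x'$ in the same way from $F'$ and $J$. By \eqref{eq:T} and \eqref{eq:rM},
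\begin{equation}\label{eq:bilinear}
\sum_n\mathcal T_M(n)F(n_I)F'(n_J)=\int_{|x|\leq6M_{\min}}\int_\real\Phi_x(t)\,\Phi_x'(-t)\,dt\,dx .
\end{equation}

Suppose that the index $1\in I$ is dominant, and write $n_I=(n_1,n')$. The sets $U(n_1)$ have bounded length and overlap at most nine times. Thus
\[
\Big\|\sum_{n_1}F(n_1,n')\,n_1^{-1/2}\mathbf 1_{U(n_1)}\Big\|_{L^2(\real)}\leq CM_{\max}^{-1/2}\,\|F(\cdot,n')\|_{\ell^2}.
\]
By Young's inequality, followed by the Cauchy--Schwarz inequality in $n'$ and \eqref{eq:windows},
\[
\|\Phi_x\|_{L^2(\real)}\leq CM_{\max}^{-1/2}\sum_{n'}\|F(\cdot,n')\|_{\ell^2}\prod_{i\in I\setminus\{1\}}\frac{|U(n_i)|}{n_i^{1/2}}\leq CM_{\max}^{-1/2}(\log R)^{(|I|-1)/2}.
\]
The analogous bound holds for $\Phi_x'$. Hence \eqref{eq:bilinear} is at most $C(\log R)^dM_{\min}/M_{\max}$ in modulus, which proves the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} L.~Alon, \emph{Generic Laplacian eigenfunctions on metric graphs}, J. Anal. Math. \textbf{152} (2024), 729--775.

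\bibitem{ADJL} K.~Ammari, A.~Duca, R.~Joly, and K.~Le Balc'h, \emph{The graph geometric control condition}, arXiv:2503.18864.

\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. \textbf{101} (2000), 283--319.

\bibitem{BBM} A.~Benabdallah, F.~Boyer, and M.~Morancey, \emph{A block moment method to handle spectral condensation phenomenon in parabolic control problems}, Ann. H. Lebesgue \textbf{3} (2020), 717--793.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum graphs}, Amer. Math. Soc., 2013.

\bibitem{BL} G.~Berkolaiko and W.~Liu, \emph{Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph}, J. Math. Anal. Appl. \textbf{445} (2017), 803--818.

\bibitem{BT} A.~Borichev and Y.~Tomilov, \emph{Optimal polynomial decay of functions and operator semigroups}, Math. Ann. \textbf{347} (2010), 455--478.

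\bibitem{BM} F.~Boyer and M.~Morancey, \emph{Analysis of non scalar control problems for parabolic systems by the block moment method}, C. R. Math. \textbf{361} (2023), 1191--1248.

\bibitem{CT} Y.~Colin de Verdi\`ere and F.~Truc, \emph{Topological resonances on quantum graphs}, Ann. Henri Poincar\'e \textbf{19} (2018), 1419--1438.

\bibitem{CDHW} J.~Cui, T.~Dang, J.~Hong, and Z.~Wang, \emph{Quantifying the effect of graph structure on strong Feller property of SPDEs}, arXiv:2602.11484.

\bibitem{DZ} R.~D\'ager and E.~Zuazua, \emph{Wave propagation, observation and control in 1-d flexible multi-structures}, Springer, 2006.

\bibitem{DPZ93} G.~Da Prato and J.~Zabczyk, \emph{Evolution equations with white-noise boundary conditions}, Stochastics Stochastics Rep. \textbf{42} (1993), 167--182.

\bibitem{DPZ96} G.~Da Prato and J.~Zabczyk, \emph{Ergodicity for infinite dimensional systems}, Cambridge Univ. Press, 1996.

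\bibitem{Do} S.~Dolecki, \emph{Observability for the one-dimensional heat equation}, Studia Math. \textbf{48} (1973), 291--305.

\bibitem{FR} H.~O. Fattorini and D.~L. Russell, \emph{Exact controllability theorems for linear parabolic equations in one space dimension}, Arch. Rational Mech. Anal. \textbf{43} (1971), 272--292.

\bibitem{Fi} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{FKS} M.~Fkirine, M.~Kov\'acs, and E.~Sikolya, \emph{On the strong Feller property of the heat equation on quantum graphs with Kirchhoff noise}, arXiv:2401.11866.

\bibitem{Fr} L.~Friedlander, \emph{Genericity of simple eigenvalues for a metric graph}, Israel J. Math. \textbf{146} (2005), 149--156.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford Univ. Press, 1979.

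\bibitem{KS} M.~Kov\'acs and E.~Sikolya, \emph{On the parabolic Cauchy problem for quantum graphs with vertex noise}, arXiv:2207.01944.

\bibitem{VZ} J.~Valein and E.~Zuazua, \emph{Stabilization of the wave equation on 1-d networks}, SIAM J. Control Optim. \textbf{48} (2009), 2771--2797.

\end{thebibliography}

\end{document}
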